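\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}
\title[Integrability of truncated Hasse-Schmidt derivations]{Formal groups whose truncated Hasse-Schmidt derivations are all integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 13N15; Secondary 14L05, 14L15.}
\thanks{\textit{Key words and phrases}. Integrable derivations, formal groups, Frobenius kernels, torsors.}

\DeclareMathOperator{\fr}{Fr}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\ga}{\mathbb{G}_{\rm a}}
\newcommand{\gm}{\mathbb{G}_{\rm m}}
\newcommand{\gaf}{\widehat{\mathbb{G}}_{\rm a}}
\newcommand{\gmf}{\widehat{\mathbb{G}}_{\rm m}}
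\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We determine the formal group laws $F$ over a perfect field of characteristic $p>0$, of any dimension and not necessarily commutative, for which every truncated $F$-iterative Hasse-Schmidt derivation on a field can be integrated. In dimension one this answers a question of Hoffmann and Kowalski: the laws in question are those of height at least two and those which become multiplicative over an extension of degree dividing $p-1$.
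\end{abstract}
\maketitle

\section{Introduction}
In characteristic $p>0$ a derivation does not determine a Taylor expansion, and one works with Hasse-Schmidt derivations (\emph{HS-derivations}) instead. A basic problem is whether an initial segment of an HS-derivation can be \emph{integrated}, that is, prolonged to a full one obeying a prescribed composition rule. Matsumura \cite[Theorem 7]{Mats1} solved it for a derivation $D$ on a field with $D^p=0$ and the usual iterativity rule. Tyc \cite{Tyc} studied the rules given by other formal group laws, and in particular settled the case $D^p=D$ with the multiplicative rule.

Let $F$ be a formal group law over a perfect field $k$ of characteristic $p$, and let $F[m]$ be its $m$-th Frobenius kernel. Actions of $F$ and of $F[m]$ are called \emph{$F$-derivations} and \emph{$F[m]$-derivations}. Hoffmann and Kowalski \cite[Theorem 1.1]{HK1} proved that every $F[m]$-derivation on a field integrates to an $F$-derivation if $F\cong\gaf$ or $F\cong\gmf$; the additive case goes back to Ziegler \cite{Zieg}. They asked whether this holds for every one-dimensional $F$ \cite[Question 4.1]{HK1}. The question is repeated in \cite{HK2}, where its analogue for everywhere regular derivations on the projective line is answered negatively.

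Later positive results concern free actions. Hoffmann \cite{Hoff} treated commutative linear algebraic groups over an algebraically closed field whose unipotent part has dimension at most two. Gouthier \cite[Theorem 1.4]{Gou} showed that, for an infinitesimal commutative unipotent group scheme, a generically free rational action of any of its Frobenius kernels on a variety extends to the whole group. Applied to the groups $F[n]$, her theorem gives a positive answer for function fields when the height of $F$ is at least two. We answer the question for all fields and all heights. The answer is not always positive.

\begin{theorem}\label{one}
Let $F$ be a one-dimensional formal group law over $k$ and $m>0$. The following are equivalent.
\begin{enumerate}
\item Every $F[m]$-derivation on a field containing $k$ integrates to an $F$-derivation.
\item Every $F[m]$-derivation on $k(t)$ integrates to an $F$-derivation.
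\item The height of $F$ is at least two (possibly infinite), or $F$ becomes isomorphic to $\gmf$ over an extension of $k$ of degree dividing $p-1$.
\end{enumerate}
\end{theorem}

Our main result solves the same problem in every dimension, without assuming that the group is commutative or that the action is free. Put $\Lambda(F):=\Hom(F_{\bar k},\gmf)$, and call $F$ \emph{tame} if $\gal(\bar k/k)$ acts on $\Lambda(F)$ through a finite group of order prime to $p$. For $s\geqslant0$ let $\Aff_s:=\ga\rtimes\gm$, where $t\in\gm$ acts as multiplication by $t^{p^s}$.

\begin{theorem}\label{main}
Let $F$ be a formal group law over $k$ of any positive dimension. The following are equivalent.
\begin{enumerate}
\item For every $m>0$, every $F[m]$-derivation on a field containing $k$ integrates to an $F$-derivation.
\item $F$ is tame and $F_{\bar k}\cong F_0\times\gmf^r$, where $r\geqslant0$ and one of the following holds:
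\begin{enumerate}
\item $F_0$ is one-dimensional;
\item $F_0=\widehat{\Aff}_s$ for some $s\geqslant0$;
\item $F_0=\widehat{\PGL}_2$ and $p\neq2$.
\end{enumerate}
\end{enumerate}
If these conditions hold, $k\subseteq M\subseteq K$ are fields and $K$ is separable over $M$, then every $F[m]$-derivation on $K$ over $M$ integrates to an $F$-derivation over $M$.
\end{theorem}

The method of \cite{Mats1,HK1,Hoff} is to find canonical elements and then to extend along an \'etale map. For commutative groups we replace canonical elements by lifting torsors along the Frobenius morphism. For the groups in (b) and (c) we use a Galois-equivariant form of the old method. Valuations show that tameness is necessary, and the remaining obstructions come from stabilizers.

Section \ref{secdef} fixes the terminology, and Section \ref{secalg} contains lemmas on stabilizers and on formal groups. The integration theorems and Theorem \ref{one} are proved in Section \ref{secexp}. Section \ref{secsev} shows that the list in Theorem \ref{main} is complete.

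\section{Definitions and Notation}\label{secdef}
\noindent
Throughout, $k$ is a perfect field of characteristic $p>0$.

\subsection{Formal groups}
A \emph{formal group} is a formal group law in finitely many variables, up to a change of coordinates. The letter $F$ denotes a formal group over $k$ of dimension $e$. \emph{Subgroups} are closed formal subgroup schemes, possibly non-reduced. We use the following standard facts \cite{Dem,Die,SGA}.

\begin{itemize}
\item Images of formal groups and their quotients by normal subgroups are formal groups. If $N$ is a (normal) subgroup of $F$, then $N_{\red}$ is a smooth (normal) subgroup. If $N$ is smooth and normal, then $F\to F/N$ is smooth and $(F/N)[n]=F[n]/N[n]$. For a finite subgroup $H$, over any field, $F/H$ is the formal spectrum of a regular local ring of dimension $e$. Subgroups of $F[1]$ correspond to restricted subalgebras of $\lie F$.

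\item A \emph{formal torus} is a form of some $\gmf^r$. A commutative formal group is canonically a product $U\times T$, where $T$ is a formal torus and $U$ is \emph{unipotent}, meaning that every $U[n]$ is unipotent. Then $U[1]$ is an iterated extension of copies of $\alpha_p$. A one-dimensional formal group is a torus if its height is one, and is commutative unipotent otherwise. Its only finite subgroups, over any field, are its Frobenius kernels.

\item The functor $\Lambda$ is an anti-equivalence from formal tori to finite free $\Zz_p$-modules with a continuous Galois action. An action of $T[n]$ on a $k$-algebra $R$ is a grading of $R\otimes\bar k$ by $\Lambda(T)/p^n$ compatible with the Galois action. Representations of formal tori are completely reducible. Hence, if $T$ acts on a formal group $N$ and the weights on $\lie N$ are defined over $k$, then $N$ has coordinates which are eigenvectors.
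\end{itemize}

\begin{remark}\label{homog}
Suppose in the last item that $\dim N=1$ and that the weight is non-trivial. In an eigen-coordinate the law of $N$ is homogeneous of degree one, so it is the additive law.
\end{remark}

We also need that, for a finite group $\Gamma$ of order prime to $p$, every finite $\mathbb{F}_p[\Gamma]$-module has the form $\Pi/p\Pi$ with $\Pi$ a finitely generated projective $\Zz_p[\Gamma]$-module \cite[\S15.5]{Ser}.

\subsection{$F$-derivations}
An action of a finite subgroup $\G\subset F$ on a $k$-algebra $R$ is an action on $\spec R$. It is given by a homomorphism $\partial:R\to\Oo(\G)\otimes R$. Its \emph{constants} are the elements $a$ with $\partial(a)=a$, and it is \emph{over $M$} if $M$ consists of constants. An $F$-derivation is a compatible system of actions of all the $F[n]$, that is, an $F$-iterative HS-derivation $\partial:R\to R\llbracket X_1,\dots,X_e\rrbracket$. An action of $\G$ \emph{integrates} if it is the restriction of an $F$-derivation.

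The word \emph{\'etale} means formally \'etale. Actions of $\G$ and of $F$ extend uniquely along \'etale maps, since one only has to lift through nilpotent ideals (see \cite[Theorem 27.2]{mat} and \cite[Section 3]{HK}).

\begin{definition}
We say that $F$ has \emph{property} (I) if it satisfies condition (1) of Theorem \ref{main}.
\end{definition}

\begin{remark}\label{perm}
Property (I) passes to $F_{k'}$ for every perfect field $k'\supseteq k$, because the elements of a perfect subfield are constants of any action. It also passes to a retract $F'$ of $F$: pull an action back along $F\to F'$, integrate it, and restrict along $F'\to F$.
\end{remark}

\section{Algebraic properties of $F$-derivations}\label{secalg}

\subsection{Stabilizers and fields of constants}
Let a finite subgroup $\G\subset F$ act on a field $K$, with field of constants $C$. Put $S=\spec K$. The \emph{stabilizer} $H\subseteq\G_K$ is the stabilizer of the tautological point of $S(K)$. The action is \emph{free} if $H=1$. We write $d(H)$ for the dimension of the tangent space of $\G_K/H$. Since $\G_K/H$ is closed in $F_K/H$, we have $d(H)\leqslant e$. If $\G=F[1]$, then
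$$d(H)=e-\dim\lie H,$$
because a coordinate subscheme of $F[1]$ whose tangent space is complementary to $\lie H$ maps isomorphically onto $F[1]/H$.

\begin{lemma}\label{orbit}
\begin{enumerate}
\item The extension $C\subseteq K$ is finite and purely inseparable, and $(g,x)\mapsto(gx,x)$ induces an isomorphism $\G_K/H\cong S\times_CS$. In particular, $\Omega_{K/C}$ is the cotangent space of $\G_K/H$.
\item A $\G$-equivariant affine $S$-scheme $V$ on which $H$ acts trivially descends to $C$. The $C$-points of the descended scheme are the equivariant sections of $V\to S$.
\item Let $V\to S$ be an affine line with a compatible action of $\G$ by affine maps. If $H$ acts on $V$ through a group of multiplicative type, then $V$ has an equivariant section.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is the usual Wronskian argument. The kernel of the map
$$K\otimes_CK\to\Oo(\G)\otimes K,\qquad b\otimes a\mapsto\partial(b)a,$$
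is an ideal stable under the action on the first factor. Suppose it has a non-zero element $\sum b_i\otimes a_i$, chosen with the least number of terms. We may assume $b_1=1$. Applying a coefficient of $\partial-\mathrm{id}$ to the first factor gives a shorter element of the kernel, so all $b_i$ lie in $C$. Our element then has the form $1\otimes a$, which is absurd. Thus the map is injective and $[K:C]$ is finite. The orbit map $\G_K/H\to S\times_CS$ is a closed immersion which is injective on functions, hence an isomorphism. Finally, $K^{p^n}\subseteq C$ if $\G\subseteq F[n]$.

(2) The action identifies the two pullbacks of $V$ to $\G\times S$. As $H$ acts trivially, this identification descends along the $H$-torsor $\G\times S\to S\times_CS$ to a descent datum. Apply faithfully flat descent. Note that an invariant structure of a vector space, an affine space or a torsor descends together with $V$.

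(3) By complete reducibility, the fixed locus of $H$ is a non-empty affine subspace of $V$. It is $\G$-stable. By (2) it descends to an affine space over $C$, which has a point.
\end{proof}

\begin{lemma}\label{strict}
Suppose that the action is over $M$ and that $K$ is separable over $M$. Let $\mathcal B\subseteq C$ be a set whose differentials form a basis of the kernel of $\Omega_{K/M}\to\Omega_{K/C}$, and put $L=M(\mathcal B)$. Then $K$ is separable over $L$, we have $\Omega_{K/L}=\Omega_{K/C}$ and $C\subseteq LK^p$, and $[K:LK^p]=p^{d(H)}$. If $dx_1,\dots,dx_d$ is a basis of $\Omega_{K/C}$, then $L[x_1,\dots,x_d]$ is a polynomial ring over which $K$ is \'etale.
\end{lemma}
\begin{proof}
Such a set $\mathcal B$ exists, as the kernel is spanned by the differentials of constants. The set $\mathcal B\cup\{x_1,\dots,x_d\}$ is a $p$-basis of $K$ over $M$. So it is algebraically independent, and $K$ is \'etale, hence separable, over the field it generates \cite[Theorems 26.5, 26.8, 26.9]{mat}. The remaining claims follow from Lemma \ref{orbit}(1), since $LK^p$ is the kernel of $K\to\Omega_{K/L}$.
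\end{proof}

\subsection{Three lemmas on formal groups}

\begin{lemma}\label{rigid}
Let $k=\bar k$ and let $b:F_1\times F_2\to F_3$ be a bimultiplicative map of formal groups, with $F_2$ and $F_3$ commutative. If $F_2$ or $F_3$ is a torus, then $b$ is trivial. Consequently, a formal group which is a central extension of a formal torus is commutative.
\end{lemma}
\begin{proof}
If $F_3=\gmf$, then $b$ gives homomorphisms from $F_1$ to the Cartier duals of the groups $F_2[n]$. These duals are finite and $\Oo(F_1)$ is a domain, so the homomorphisms are trivial. It remains to consider $F_2$ a torus and $F_3$ unipotent. Over the fraction field of $\Oo(F_1)$, the map $b$ gives homomorphisms $F_2[n]\to F_3[n]$, which must be trivial. For the last claim apply this to the commutator, which takes values in the reduced centre.
\end{proof}

Let $k=\bar k$. For a representation $F\to\mathrm{GL}_N$, the kernel of $\Oo(\mathrm{GL}_N)\to\Oo(F)$ is a prime Hopf ideal. It defines a smooth connected group, the \emph{Zariski closure} of $F$. Let $A_n$ be the Zariski closure of $F$ acting on $\Oo(F[n])$ by conjugation. It acts on $F[n]$ by automorphisms, and the maps $A_{n+1}\to A_n$ are surjective. As $\Oo(F)$ is noetherian, the kernel of $F\to A_n$ is the centre of $F$ for large $n$.

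The next lemma belongs to Dieudonn\'e's theory of algebraic hulls \cite{Die}. We include a proof.

\begin{lemma}\label{hull}
Let $k=\bar k$, let $A$ be a smooth connected linear group with derived group $D$, and let $\bar F\subseteq\widehat A$ be a Zariski dense smooth subgroup. Then $\widehat D\subseteq\bar F$.
\end{lemma}
\begin{proof}
Each $\bar F[n]$ is normalized by $\bar F$, hence by $A$. So $\bar F$ is normal in $\widehat A$, and it acts trivially on $A[n]/\bar F[n]$. By density, $A$ acts trivially on $\widehat A/\bar F$. Choose a surjective product of commutators $w:A^{2N}\to D$ and a $k$-point $a$ at which $w$ is flat. The map
$$\widehat A^{2N}\to\widehat D,\qquad x\mapsto w(a)^{-1}w(ax),$$
is faithfully flat. It is a product of conjugates of the $x_i^{\pm1}$ in which each $x_i$ has total exponent zero, so it takes values in $\bar F$.
\end{proof}

We return to an arbitrary perfect $k$ and describe the forms of the groups in our list.

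\begin{lemma}\label{forms}
Suppose that $F_{\bar k}$ is as in Theorem \ref{main}(2). Then there is a formal torus $T$ over $k$ with $\Lambda(T)=\Lambda(F)$ such that, in the respective cases:
\begin{enumerate}
\item[(a)] $F\cong U\times T$, with $U$ unipotent of dimension at most one;
\item[(b)] $F\cong\gaf\rtimes T$, with $T$ acting through a non-trivial character $\chi$;
\item[(c)] $F\cong\widehat G\times T$, with $G$ a form of $\PGL_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Case (a) is clear. Otherwise let $N$ be the intersection of the kernels of all characters of $F_{\bar k}$. It is defined over $k$, and $T:=F/N$ is a torus.

In case (c), $F$ is the product of $N$ and its centre. The adjoint representation identifies $N$ with $\widehat G$, where $G=\aut(\lie N)$.

In case (b), $T$ acts on $\lie N$ by a non-trivial character $\chi$, and $N=\gaf$ by Remark \ref{homog}. The homomorphic sections of $F\to T$ over $\bar k$ form a torsor under the group of $1$-cocycles $a:T\to\gaf$. As $T$ is commutative, such a cocycle satisfies $a(t)(\chi(t')-1)=a(t')(\chi(t)-1)$, so $a=c(\chi-1)$ with $c\in\bar k$. In particular a section is determined at a finite level, and the Galois action on sections is continuous. The additive form of Hilbert's Theorem 90 gives a section over $k$.
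\end{proof}

\section{Expanding HS-derivations}\label{secexp}
\noindent
In this section $k\subseteq M\subseteq K$ are fields, with $K$ separable over $M$.

\subsection{Commutative case}

\begin{prop}\label{free}
Let $F$ be commutative and tame, and let $\G$ be a finite subgroup containing $F[1]$. Then every free action of $\G$ on $K$ over $M$ integrates over $M$.
\end{prop}
\begin{proof}
Put $F^-=F^{(1/p)}$. Let $\mathcal E\subset F^-$ be the preimage of $\G$ under the Frobenius morphism $F^-\to F$, and put $\G^+=\mathcal E^{(p)}\subset F$. The relative Frobenius of $\mathcal E$ factors as
$$\mathcal E\to\mathcal E/F^-[1]=\G\subseteq\G^+,$$
and $|\G^+|=p^e|\G|$. If $F[n]\subseteq\G$, then $F[n+1]\subseteq\G^+$. So it is enough to extend the action to a free action of $\G^+$ over $M$, and then to iterate.

By Lemma \ref{orbit}, $S$ is a $\G$-torsor over $Y=\spec C$. We claim that it lifts to an $\mathcal E$-torsor $Q\to Y$. The obstruction lies in the flat cohomology group $H^2(C,F^-[1])$, and the unipotent and multiplicative parts can be treated separately. The first vanishes, since $H^2(C,\alpha_p)=0$ by the sequence $0\to\alpha_p\to\ga\to\ga\to0$. The multiplicative parts become diagonalizable over a Galois extension $C'$ of $C$ of degree prime to $p$. Torsors over $C'$ under a diagonalizable group with character group $\Xi$ are classified by $\Ext^1_{\Zz}(\Xi,C'^*)$. Since $\Ext^2_{\Zz}=0$, they lift along any surjection of diagonalizable groups. Thus the obstruction dies over $C'$. It is killed by $p$ and by $[C':C]$, so it is zero.

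Take $L$ from Lemma \ref{strict}, and form Frobenius twists relative to $L$. By separability, $S^{(p)}=\spec LK^p$ and $Y^{(p)}=\spec LC^p$. Here $d(H)=e$, so
\begin{equation}\label{deg}
[K:LC^p]=[K:LK^p]\,[K:C]=p^e|\G|=|\G^+|.
\end{equation}
The scheme $Q^{(p)}$ is a $\G^+$-torsor over $Y^{(p)}$. The relative Frobenius $Q\to Q^{(p)}$ is equivariant for $\mathcal E\to\G^+$. So it factors through a $\G$-equivariant map
$$\iota:S=Q/F^-[1]\longrightarrow Q^{(p)}$$
over $Y^{(p)}$. We show that $\iota$ is an isomorphism, which finishes the proof.

The image of $\Oo(Q^{(p)})$ in $K$ is a field $R$ containing $LC^p$. The map $S\to Q^{(p)}\times_{Y^{(p)}}Y$ is an equivariant map from a $\G$-torsor to a $\G^+$-torsor over $Y$, so it is a closed immersion. This means $K=RC$. Since $C\subseteq LK^p$, we get $K=RK^p$, and therefore $K=RK^{p^n}$ for every $n$. For large $n$ we have $K^{p^n}\subseteq C^p$, so $K=R$. Thus $\iota$ is a closed immersion, and by \eqref{deg} it is an isomorphism.
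\end{proof}

\begin{theorem}\label{comm}
Let $F=U\times T$, where $U$ is unipotent of dimension at most one and $T$ is a tame formal torus. Then every $F[m]$-derivation on $K$ over $M$ integrates over $M$.
\end{theorem}
\begin{proof}
Replacing $k$ by its algebraic closure $k_1$ in $K$, and $M$ by $Mk_1$, we may assume that $k$ is algebraically closed in $K$. The stabilizer is the product of some $U[j]$ and a subgroup $H'$ of $T[m]_K$. As the absolute Galois group of $K$ maps onto that of $k$, the group $H'$ is defined over $k$. So $H$ is defined over $k$, it acts trivially, and $F[m]/H$ acts freely.

Let $\Xi\subseteq\Lambda(T)/p^m$ be the character group of $T[m]/H'$, and let $\Gamma$ be the image of the Galois group in $\aut\Lambda(T)$. Choose a projective $\Zz_p[\Gamma]$-module $\Pi$ with $\Pi/p\Pi\cong\Xi/p\Xi$. By projectivity, this isomorphism lifts to a surjection $\Pi\to\Xi$, and then to a map $\Pi\to\Lambda(T)$. Let $T\to T_1$ be the corresponding map of tame tori. Put $U_1=U/U[j]$ if $j<m$, and $U_1=1$ otherwise. The homomorphism $F\to F_1:=U_1\times T_1$ identifies $F[m]/H$ with a subgroup of $F_1$ containing $F_1[1]$. Integrate by Proposition \ref{free} and pull back to $F$.
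\end{proof}

\subsection{Twisted multiplicative case}

\begin{prop}\label{wild}
A formal torus $T$ which is not tame does not have property {\rm(I)}. If $\dim T=1$, then for every $m>0$ there is a non-integrable $T[m]$-derivation on $k(t)$.
\end{prop}
\begin{proof}
Put $\Lambda=\Lambda(T)$. We first choose a Galois-stable $\Zz_p$-direct summand $\Pi$ of $\Lambda$, a number $q=p^m$, a finite extension $k_1$ of $k$, and a functional $\ell_0:\Pi\to\Zz/q$ invariant under $\Delta:=\gal(\bar k/k_1)$.

\emph{Case 1: some automorphism acts non-trivially on $\Lambda$ but trivially on $\Lambda/p$.} This always happens if $\dim T=1$. Let $\Pi=\Lambda$, let $m$ be arbitrary, and let $k_1$ be the splitting field of $\Lambda/p$. The module of coinvariants $\Lambda_\Delta$ needs $\dim T$ generators but has smaller rank. So it has a non-zero finite cyclic summand, and we take $\ell_0$ non-zero on this summand. Then $\ell_0$ does not lift to an invariant functional $\Lambda\to\Zz_p$.

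\emph{Case 2: there is no such automorphism.} The Galois image is then finite and contains an element $\sigma$ of order $p$. By Remark \ref{perm} we may extend $k$ so that the image is $\langle\sigma\rangle$. Put $k_1=k$ and $\Pi=\ker(1+\sigma+\dots+\sigma^{p-1})\neq0$. Choose $q$ not dividing the non-zero number $\det(\sigma-1\,|\,\Pi)$. Let $\ell_0$ be any non-zero invariant functional; it exists because $\sigma$ is unipotent modulo $p$.

Let $\lambda_1,\dots,\lambda_d$ be a basis of $\Pi$, with dual basis $\ell_1,\dots,\ell_d$ taken modulo $q$. Put $\bar K=\bar k(t_1,\dots,t_d)$. For $\theta\in\bar k$ and $\ell:\Pi\to\Zz/q$ invariant under $\gal(\bar k/k(\theta))$, the formula
$$N_{i,\theta,\ell}(\lambda)=\prod_\tau(t_i-\tau\theta)^{\ell(\tau^{-1}\lambda)},\qquad\tau\in\gal(\bar k/k)/\gal(\bar k/k(\theta)),$$
defines a Galois-equivariant homomorphism $\Pi/q\to\bar K^*/\bar K^{*q}$. Write $k_1=k(\eta)$, and choose $\theta$ such that $k(\theta)$ properly contains $k_1$ and splits $\Pi/q$. Then $\theta$ and $\eta$ are not conjugate. Put
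$$x(\lambda)=N_{1,\eta,\ell_0}(\lambda)\prod_{i=1}^dN_{i,\theta,\ell_i}(\lambda).$$
The class $x(\lambda_i)$ is represented by $t_i-\theta$ times a unit at the point $(\theta,\dots,\theta)$. These representatives form a $p$-basis of $\bar K$, so
$$\bar K=\bigoplus_{\lambda\in\Pi/q}x(\lambda)\bar K^q.$$
This is a Galois-compatible grading by $\Pi/q\subseteq\Lambda/q$, that is, a $T[m]$-derivation on $k(t_1,\dots,t_d)$.

Suppose it integrates. For $n\geqslant m$ we get compatible gradings of $\bar K$ by $\Lambda/p^n$. Their supports are subgroups $\Xi_n$, and $\Xi_{n+1}$ maps onto $\Xi_n$. Put $\Pi'=\varprojlim\Xi_n\subseteq\Lambda$. The image of $\Pi'$ in $\Lambda/p$ has dimension $d$, so $\Pi'$ contains a direct summand of $\Lambda$ of rank $d$. On the other hand, $|\Xi_n|$ is the degree of $\bar K$ over the component of degree zero. This component contains $\bar K^{p^n}$, so $|\Xi_n|\leqslant p^{nd}$. Therefore $\Pi'$ is a direct summand of rank $d$, we have $\Pi'/q=\Pi/q$, and the component of degree zero equals $\bar K^{p^n}$.

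Let $v$ be the valuation along $t_1=\eta$, which is $\Delta$-invariant. Modulo $p^n$, the value of $v$ on a homogeneous element depends only on its degree in $\Xi_n$. In the limit we get a $\Delta$-invariant functional $\Pi'\to\Zz_p$ which lifts $\ell_0$. In Case 1 we have $\Pi'=\Lambda$, and this contradicts the choice of $\ell_0$. In Case 2 we have $\det(\sigma-1\,|\,\Pi')\not\equiv0\pmod q$, so the functional is zero, whereas $\ell_0\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
A finite subgroup of $\Zz_p^*$ has order prime to $p$ exactly when its order divides $p-1$. So (3) says that $F$ is tame. Theorem \ref{comm} gives (3)$\Rightarrow$(1), the implication (1)$\Rightarrow$(2) is trivial, and Proposition \ref{wild} gives (2)$\Rightarrow$(3).
\end{proof}

\begin{example}
Let $E$ be an elliptic curve over a finite field. If $E$ is ordinary, then Frobenius acts on $\Lambda(\widehat E)$ through the unit root of $E$, which is not a root of unity. So all $\widehat E[m]$-derivations on fields integrate if and only if $E$ is supersingular.
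\end{example}

\subsection{Non-commutative case}
Let $K_0$ be a field with an $F$-derivation. A \emph{cocycle over $K_0$} is a series $c\in K_0\llbracket X_1,\dots,X_e\rrbracket$ such that $y\mapsto cy$ extends this derivation to an $F$-derivation on $K_0[y^{\pm1}]$. As a function on $F\times\spec K_0$, it satisfies $c(gg',z)=c(g,g'z)c(g',z)$. Cocycles form a group, and they restrict to characters of stabilizers.

\begin{lemma}\label{expo}
Let a finite subgroup $\G\subset F$ act on $K$ over $M$, with stabilizer $H$. Let $O$ be a smooth irreducible $k$-variety with an action of $F$, let $f:S\to O$ be $\G$-equivariant, and let $H_1\subseteq\G_K$ be the stabilizer of the point $f\in O(K)$. Assume that
\begin{enumerate}
\item the orbit map $\G_K/H\to O_K$ is surjective on tangent spaces.
\end{enumerate}
Then $f$ identifies $K_0=k(O)$ with a subfield of $K$. Assume moreover that
\begin{enumerate}
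\item[(2)] for some finite Galois extension $K_0'$ of $K_0$ of degree prime to $p$, the common kernel of the characters of $H_1$ given by cocycles over $K_0'$ is contained in $H$ (over the field $K'=KK_0'$).
\end{enumerate}
Then the action integrates over $M$.
\end{lemma}
\begin{proof}
By (1) and Lemma \ref{orbit}(1), the map $f^*\Omega_O\to\Omega_{K/C}$ is injective. In particular $f$ is dominant.

Take $L$ from Lemma \ref{strict}. Extend the action of $F$ to $K_0'$ and the action of $\G$ to $K'$, with constants $C'$. Both actions commute with $\Gamma=\gal(K'/K)$, a group of order prime to $p$. The stabilizer does not change, so $\Omega_{K'/L}=\Omega_{K'/C'}$.

Let $P$ be the group of pairs $(c,s)$, where $c$ is a cocycle over $K_0'$, $s\in K'^*$, and $\partial(s)=cs$ holds on $\G$. By (2), the group $H_1/H$ is diagonalizable over $K'$, and each element of its character group $\Xi$ is the restriction of a cocycle $c$. Lemma \ref{orbit}(2), applied to the equivariant line defined by $c$, gives $s$ with $(c,s)\in P$. So restriction is a $\Gamma$-equivariant surjection $P\to\Xi$.

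Choose a projective $\Zz_p[\Gamma]$-module $\Pi$ with $\Pi/p\Pi\cong\Xi/p\Xi$. Lift the map $\Pi\to\Xi/p\Xi$ successively to compatible $\Gamma$-maps $\beta_n:\Pi\to P/P^{p^n}$. Let $P_n\subseteq P$ be the preimage of $\beta_n(\Pi)$. It is $\Gamma$-stable, and $P_n=P_{n+1}P^{p^n}$.

\smallskip\noindent
\textbf{Claim.} If $\G\subseteq F[n]$, then there is a unique $F[n]$-derivation $\partial'$ on $K'$ over $L$ which extends that of $K_0'$ and satisfies $\partial'(s)=cs$ for all $(c,s)\in P_n$. It restricts to the given action of $\G$.

\smallskip\noindent
\emph{Proof of Claim.} Let $(c_1,s_1),\dots,(c_r,s_r)$ represent the images under $\beta_n$ of a basis of $\Pi$. There is an exact sequence
$$0\to K'\otimes\Omega_{K_0/k}\to\Omega_{K'/C'}\to\Omega_{K'/C'K_0}\to0.$$
By Lemma \ref{orbit}(1), we have $\spec(K'\otimes_{C'K_0}K')=H_1/H$. Hence the last term is the cotangent space $K'\otimes\Xi$ of this group, and $ds_i/s_i$ corresponds to the character given by $c_i$. So the $s_i$, together with a separating transcendence basis $\mathbf z$ of $K_0$, form a $p$-basis of $K'$ over $L$. Consider the $\G$-equivariant map
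$$L\otimes_kK_0'[y_1^{\pm1},\dots,y_r^{\pm1}]\to K',\qquad y_i\mapsto s_i,$$
where $F$ acts on the source over $L$ by $y_i\mapsto c_iy_i$. Both rings are \'etale over $L[\mathbf z,\mathbf y]$, so the map is \'etale. Thus the action of $F[n]$ extends uniquely to $K'$, and the extension restricts to the given action of $\G$. For $(c,s)\in P^{p^n}$ the equation $\partial'(s)=cs$ is automatic, since $\partial'(s)=s$ and $c=1$ on $F[n]$. So it holds on all of $P_n$, which proves the Claim.

\smallskip
By uniqueness, these derivations are compatible as $n$ grows, and they commute with $\Gamma$. They restrict to the required $F$-derivation on $K$.
\end{proof}

\begin{theorem}\label{noncomm}
Let $F$ be as in Lemma \ref{forms}(b) or (c), with $T$ tame. Then every $F[m]$-derivation on $K$ over $M$ integrates over $M$.
\end{theorem}
\begin{proof}
We verify the assumptions of Lemma \ref{expo}. Let $k'$ be the splitting field of $T$. Unless stated otherwise, we take $K_0'=K_0k'$. The elements of $\Lambda(T)$ are then cocycles over $K_0'$.

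\smallskip
\emph{Case $F=\gaf\rtimes T$.} Write $H\cap\gaf=\alpha_{p^j}$. If $j=m$, the action factors through $T[m]$ and Theorem \ref{comm} applies. Otherwise let $F$ act on $O=\mathbb A^1$ by
$$(u,t)\cdot y=\chi(t)^{p^j}y+u^{p^j}.$$
The group $H$ acts on $O_K$ through $H/\alpha_{p^j}\subseteq T[m]_K$. Lemma \ref{orbit}(3), applied to $O\times S$, gives an equivariant map $f:S\to O$. Condition (1) holds because $\alpha_{p^m}/\alpha_{p^j}\to O_K$ is already surjective on tangent spaces. Condition (2) holds because $H_1\cap\gaf=\alpha_{p^j}\subseteq H$.

\smallskip
\emph{Case $F=\widehat G\times T$, $p\neq2$.} Divide by the largest Frobenius kernel of $G$ contained in $H$; this replaces $G$ by a Frobenius twist. If only $T[m]$ remains, apply Theorem \ref{comm}. Otherwise we have an action of $\G=G[n]\times T[m]$ with $n>0$ and $G[1]\not\subseteq H$.

Let $J\subseteq G[n]_K$ be the projection of $H$. The group $J/(H\cap G)$ is a subquotient of $T[m]$. So $H$ contains every unipotent subgroup of $J$, also after a field extension. Since $G[1]$ is geometrically generated by unipotent subgroups, $\mathfrak j=\lie J$ is a proper subalgebra of $\mathfrak g_K$, where $\mathfrak g=\lie G$. Stabilizers of translates are conjugate, so $\mathfrak j$ defines a $\G$-equivariant map from $S$ to a Grassmannian of $\mathfrak g$.

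Let $\Cc\subset\mathbb P(\mathfrak g)$ be the conic of lines isotropic for the Killing form, so that $G=\aut\Cc$. The two-dimensional subalgebras of $\mathfrak g_K$ are the orthogonal complements of isotropic lines. The action on a non-zero rational differential form on $\Cc$ gives a cocycle $c_0$ over $k(\Cc)$. On the Borel subgroup fixing the generic point, $c_0$ is a root, whose kernel is the unipotent radical. There are three possibilities.

\emph{(i) $\mathfrak j=0$.} Then $J=1$. Let $\G$ act on $O=G$ by left translations. By Lemma \ref{orbit}(2), $G\times S$ descends to a right $G$-torsor over $C$ which is split by $K$. Such torsors are classified by quaternion algebras. As $[K:C]$ is odd, restriction is injective on the $2$-torsion of the Brauer group, so the torsor is trivial. This gives an equivariant map $f:S\to O$. The subgroup $G[n]$ gives (1), and (2) holds since $H_1=T[m]$.

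\emph{(ii) $\mathfrak j$ is a non-isotropic line.} It defines $f:S\to O=\mathbb P(\mathfrak g)\setminus\Cc$. The variety $O$ has an equivariant \'etale double cover $O'$, the complement of the diagonal in $\Cc\times\Cc$. Take $K_0'=k(O')k'$. Over $K'$ we have $H_1=T_0[n]\times T[m]$, where $T_0$ is a split maximal torus of $G$. The cocycle $c_0$ is faithful on $T_0$, which gives (2). If $U^\pm$ are the root groups of $T_0$, then $U^-[n]\times U^+[n]\to O$ is surjective on tangent spaces, which gives (1).

\emph{(iii) $\mathfrak j$ or $\mathfrak j^\perp$ is an isotropic line.} We get an equivariant map $f_0:S\to\Cc$. So $J$ lies in the Borel subgroup $B\subset G_K$ which fixes the point $f_0$. Let $U^+$ be the unipotent radical of $B$, and write $J\cap U^+=U^+[j]$. This group is contained in $H$.

If $j=n$, take $O=\Cc$ and $f=f_0$. An opposite root group gives (1). The common kernel of $c_0$ and $\Lambda(T)$ on $H_1=B[n]\times T[m]$ is $U^+[n]$, which gives (2).

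If $j<n$, take
$$O=\{(z,z')\in\Cc\times\Cc^{(p^j)}:z'\neq\fr^j(z)\}.$$
The first projection makes $O$ a bundle of affine lines over $\Cc$. The group $H$ acts on the fibre over $f_0$ through $J/U^+[j]\subseteq\gm$. So Lemma \ref{orbit}(3) lifts $f_0$ to an equivariant map $f:S\to O$. Over an algebraic closure of $K$, the stabilizer of $f$ in $G$ is $U^+[j]T_0$ for a maximal torus $T_0\subset B$. The common kernel of $c_0$ and $\Lambda(T)$ on $H_1$ is therefore $U^+[j]$, which gives (2). If $U^-$ is the other root group of $T_0$, then the orbit map $U^-\times(U^+/U^+[j])\to O$ is an open immersion. The subscheme $U^-[n]\times(U^+[n]/U^+[j])$ has the full tangent space, and its map to $O$ factors through $\G/H$. This gives (1).
\end{proof}

\section{Several HS-derivations}\label{secsev}
\noindent
In higher dimension a new obstruction appears, because the stabilizer may vary.

\begin{example}
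The derivations $D_1=d/dt$ and $D_2=t^pD_1$ define a $\gaf^2[1]$-derivation on $k(t)$. An integral $\partial$ would commute with both, so $\partial(t^p)=D_2\partial(t)=t^pD_1\partial(t)=t^p$. Then $\partial(t)=t$, which is false.
\end{example}

Until the final proof, we assume that $k=\bar k$ and that $F$ has property (I).

\subsection{Families of stabilizers}
Let $\Sub_m$ be the scheme of subgroups of $F[m]$. It is closed in a finite union of Grassmannians of $\Oo(F[m])$, and $F$ acts on it through $A_m$.

\begin{prop}\label{nec}
For every $m>0$ we have the following.
\begin{enumerate}
\item $\dim\Sub_m\leqslant e$.
\item Only finitely many subgroups of $F[m]$ are normal in $F$.
\item For every subgroup $H\subseteq F[m]$ there are an algebraically closed field $k'\supseteq k$ and a subgroup $\widetilde H\subseteq F_{k'}$ such that $\widetilde H[m]=H_{k'}$ and $\dim\widetilde H\geqslant e-d(H)$.
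\end{enumerate}
\end{prop}
\begin{proof}
Put $\G=F[m]$. Let $W\subseteq\Sub_m$ be an irreducible $A_m$-stable closed subvariety, other than the point $\G$. The field $E=k(W)$ carries an $F$-derivation, with constants $E^F$. Let $H\subset\G_E$ be the generic member of $W$, and put $d=d(H)>0$.

We first realize $H$ as a stabilizer. Let $V=\Oo(\G)$ be the regular representation and $N=\dim V$. The affine space $((V_E)^H)^N$ is a $\G$-stable closed subscheme of $\spec E\times V^N$. So $\G$ acts on its function field $K_1\supseteq E$. The components of the generic point span the space of $H$-invariants, whose pointwise stabilizer is $H$. Hence the stabilizer of this action is $H$.

Apply Lemma \ref{strict} to $K_1$ over $k$, obtaining $\mathcal B$ and $x_1,\dots,x_d$. If $E^F\neq k$, fix $\phi\in E^F\setminus k$. We may assume that $\phi$ is transcendental over $k(\mathcal B)$. Indeed, otherwise some $b\in\mathcal B$ is algebraic over $k(\phi,\mathcal B\setminus\{b\})$, and we replace $b$ by the constant $b+x_1^{p^m}$, which has the same differential. If $\phi$ were algebraic over the new field $k(\mathcal B)$, then so would be $b$ and $x_1$, which is impossible.

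Let $L$ be the perfect closure of $k(\mathcal B)$, and put $K=K_1\otimes_{k(\mathcal B)}L$. This field is finite and separable over $L(x_1,\dots,x_d)$, and $\G$ acts on it over $L$ with the same stabilizer. Comparing dimensions gives $\Omega_{K/L}=\Omega_{K/C}$, so $C\subseteq K^p$.

By property (I), the action integrates to an $F$-derivation $\partial$. Its field of constants $K^F$ contains $L$, is contained in $K^p$, and is closed under taking $p$-th roots in $K$. So it is perfect. As $K$ is finitely generated over $L$, the field $K^F$ is algebraic over $L$. The map $S\to\Sub_m$ which sends a point to its stabilizer in $\G$ is $F$-equivariant, because $\G$ is normal. Hence the inclusion $E\subseteq K$ is $F$-equivariant. This rules out the existence of $\phi$, so
\begin{equation}\label{const}
E^F=k.
\end{equation}
Applying $\partial$ to a shortest $E$-linear relation between elements of $L$ shows that $E$ and $L$ are linearly disjoint over $E^F=k$. Therefore
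\begin{equation}\label{dimW}
\dim W\leqslant\operatorname{trdeg}(K/L)=d\leqslant e.
\end{equation}
Finally, the stabilizer of $\partial$ in $F_K$ meets $\G$ in $H$. It is defined by the $d$ equations $\partial(x_i)=x_i$, so it has dimension at least $e-d$.

The irreducible components of $\Sub_m$ are $A_m$-stable, so \eqref{dimW} gives (1). Applying \eqref{const} to the components of the fixed locus of $A_m$ gives (2). In (3) we may assume that the given subgroup is proper, and we let $W$ be the closure of its orbit. Over an algebraic closure $k'$ of $K$, the generic member of $W$ is conjugate to the given subgroup by an element of $A_m(k')$. This element lifts to $\varprojlim A_n(k')$, hence to an automorphism of $F_{k'}$. Transporting the stabilizer of $\partial$ by it gives $\widetilde H$.
\end{proof}

By Remark \ref{perm}, the proposition and the next corollary also hold over every algebraically closed extension of $k$.

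\begin{cor}\label{cons}
\begin{enumerate}
\item If $N$ is a smooth central subgroup of $F$ and $F/N$ is commutative, then $N$ or $F/N$ is a torus.
\item Let $F_1$ be a smooth subquotient of $F$ and $N$ a smooth normal subgroup of $F_1$. Then $\gaf$ is not a subquotient of both $N$ and $F_1/N$.
\item Every restricted subalgebra of $\lie F$ is, after a field extension, the Lie algebra of a smooth subgroup.
\end{enumerate}
\end{cor}
\begin{proof}
For $N$ smooth and normal in $F_1$, the normal subgroups $F_1[n]$ and $N[2n]$ intersect in $N[n]$. So there is an $F_1$-equivariant isomorphism
$$F_1[n]N[2n]/N[n]\cong(F_1/N)[n]\times N^{(p^n)}[n].$$

If (1) fails, take $F_1=F$ and $n=1$. The right side contains $\alpha_p^2$, and $F$ acts trivially on it. The infinitely many subgroups of $\alpha_p^2$ give infinitely many subgroups of $F[2]$ which are normal in $F$. This contradicts Proposition \ref{nec}(2).

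If (2) fails, then for each $n$ the group $\alpha_{p^n}^2$ is a subquotient of some $F[m]$. The preimages of the graphs of the endomorphisms $x\mapsto\sum_{i<n}c_ix^{p^i}$ give an injective morphism $\mathbb A^n\to\Sub_m$. For $n>e$ this contradicts Proposition \ref{nec}(1).

For (3), apply Proposition \ref{nec}(3) with $m=1$. It gives $\dim\widetilde H\geqslant\dim\lie\widetilde H$, so $\widetilde H$ is smooth.
\end{proof}

\subsection{Classification}

\begin{prop}\label{class}
The group $F$ is one of the groups listed in Theorem \ref{main}(2).
\end{prop}
\begin{proof}
Let $Z$ be the centre of $F$. Choose $A=A_n$ so that $\bar F=F/Z$ embeds in $\widehat A$, and let $D$ be the derived group of $A$.

\smallskip
\emph{Step 1: the case $D=1$.} The commutator of $F$ takes values in $Z_{\red}$. So $F/Z_{\red}$ is commutative, and the commutator is a bimultiplicative map $F\times F/Z_{\red}\to Z_{\red}$. By Corollary \ref{cons}(1) and Lemma \ref{rigid}, it is trivial. Thus $F=U\times T$ is commutative. Suppose $\dim U\geqslant2$. By Corollary \ref{cons}(3), after a field extension a subgroup $\alpha_p\subset U$ is the Frobenius kernel of a smooth one-dimensional subgroup $N$. Neither $N$ nor $F/N$ is a torus, contrary to Corollary \ref{cons}(1). So $\dim U\leqslant1$, and we are in case (a).

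\smallskip
\emph{Step 2: the possibilities for $D\neq1$.} By Lemma \ref{hull}, $\widehat D\subseteq\bar F$. The radical of $D$ is unipotent, so $D$ contains $\ga$. By Corollary \ref{cons}(2), it contains no two-dimensional unipotent subgroup. Hence $D\cong\ga$, or $D$ is semisimple of rank one. Moreover, $A/D$ is a torus. Otherwise $A/D$ maps onto $\ga$, so by density $\bar F/\widehat D$ maps onto $\gaf$, which again contradicts Corollary \ref{cons}(2).

In Steps 3--6 we show that
\begin{equation}\label{split}
F\cong U\times F_1,
\end{equation}
where $U$ is commutative unipotent and $F_1$ is as in case (b) or (c).

\smallskip
\emph{Step 3: the case $D\cong\ga$.} The group $A$ is the semidirect product of $D$ and a torus. So $\bar F=\widehat D\rtimes\bar T$, where $\bar T$ is a formal torus acting on $\widehat D$ with a non-trivial weight. Let $N$ and $R$ be the reduced preimages in $F$ of $\widehat D$ and $\bar T$. Then $\dim R=e-1$. By Lemma \ref{rigid}, $R=U\times T$ is commutative. Its unipotent part $U$ maps trivially to $\bar T$, so $U$ is central in $F$.

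The torus $T$ acts trivially on $Z_{\red}$. It acts on the one-dimensional group $N/Z_{\red}$ with a non-trivial weight, because this group has an equivariant isogeny onto $\widehat D$. Choose eigen-coordinates $x,z_1,\dots,z_l$ on $N$, with the $z_i$ invariant. Every invariant power series in two copies of $x$ is constant. Hence the curve $N_1=\{z_1=\dots=z_l=0\}$ is a $T$-stable subgroup, and $N_1\cong\gaf$ by Remark \ref{homog}. By comparing weights, the homomorphism $U\times(N_1\rtimes T)\to F$ is injective on Lie algebras. The dimensions agree, so it is an isomorphism. The weight of $T$ on $N_1$ is $p^s$ times a member of a basis of $\Lambda(T)$, for some $s$. Thus $N_1\rtimes T\cong\widehat{\Aff}_s\times\gmf^r$, which proves \eqref{split}.

\smallskip
\emph{Step 4: the semisimple case.} Now $A$ is reductive, with adjoint group $\PGL_2$. Let $R$ be the reduced kernel of the surjection $F\to\widehat{\PGL}_2$. Its image in $\widehat A$ is a central formal torus. As before, $R=U\times T$ is commutative and $U$ is central in $F$. The commutator $F\times T\to Z_{\red}$ is trivial by Lemma \ref{rigid}, so all of $R$ is central.

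Put $Q=F/R$. Among the isogenies $\psi:Q\to\widehat G$ with $G\in\{\mathrm{SL}_2,\PGL_2\}$, choose one of least degree. Suppose it is not an isomorphism. Then $I=\psi(Q[1])$ has order less than $p^3$, and it is normal in $G$. The quotient $G/I$ is again semisimple of rank one, and the induced isogeny $Q^{(p)}=Q/Q[1]\to\widehat{G/I}$ has degree $|I|p^{-3}\deg\psi$. Twisting by the inverse of the Frobenius of $k$ contradicts minimality. So there is a smooth surjection $\pi:F\to\widehat G$ with kernel $R$.

\smallskip
\emph{Step 5: in the semisimple case, $p\neq2$.} Suppose $p=2$. We use one of the exceptional subgroups of $\PGL_2$ studied by Gouthier and Tossici \cite{GT}. Let $x(u)$ and $y(v)$ be the upper and lower unitriangular matrices. For $v^2=0$ we have in $\PGL_2$
$$y(v)x(u)=x(u+u^2v)y(v).$$
It follows that for $c\in k$ the scheme
$$J_c=\{x(u)y(cu^2):u^4=0\}$$
is a subgroup of order $4$ normalized by $x(\ga)$. Conjugation by $\mathrm{diag}(t,1)$ sends $J_c$ to $J_{t^{-3}c}$. A geometric point normalizing $J_1$ preserves $\lie J_1=\lie x(\ga)$, so it is upper triangular. Thus $x(\ga)$ is the reduced identity component of the normalizer of $J_1$.

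Let $\pi':F\to\widehat{\PGL}_2$ be the composite of $\pi$ and the natural map, and put $H=F[2]\cap\pi'^{-1}(J_1)$. The group $\pi'(F[2])$ contains $x(\alpha_4)$ and $y(\alpha_4)$, so $\pi'(H)=J_1$. The group $J_1$ meets the lower Borel subgroup $B^-$ trivially. Hence $F[2]/H$ embeds in $\PGL_2[2]/J_1\cong B^-[2]$, and $d(H)\leqslant2$.

Take $\widetilde H$ from Proposition \ref{nec}(3), of dimension at least $e-2$. It normalizes $H$. So $\widetilde H_{\red}$ lies in the reduced preimage $N$ of $x(\gaf)$. This $N$ is the preimage under $\pi$ of a root subgroup, so it has dimension $e-2$ and maps smoothly onto $x(\gaf)$. Therefore $\widetilde H_{\red}=N$ and $N[2]\subseteq H$. Applying $\pi'$ gives $x(\alpha_4)\subseteq J_1$, which is false.

\smallskip
\emph{Step 6: splitting for $p\neq2$.} Here $\widehat G=\widehat{\PGL}_2$. Put $\mathfrak f=\lie F$, a central extension of $\mathfrak{sl}_2$. The bracket $\bigwedge^2\mathfrak{sl}_2\to\mathfrak{sl}_2$ is bijective, so $\mathfrak s=[\mathfrak f,\mathfrak f]$ is a complement to $\lie R$. By Jacobson's formula, the $p$-th power induces an $F$-equivariant linear map $\mathfrak s^{(p)}\to\mathfrak f/\mathfrak s$. Its source is a non-trivial simple module and its target is a trivial module. So the map is zero, and $\mathfrak s$ is a restricted subalgebra.

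By Corollary \ref{cons}(3), over some algebraically closed extension $k'$ there is a smooth subgroup with Lie algebra $\mathfrak s$. It gives a homomorphic section of $\pi$. This section is unique, since $\widehat G$ has no non-trivial commutative quotient. It is therefore fixed by $\aut(k'/k)$ and defined over $k$. Thus $F\cong U\times\widehat G\times T$, which proves \eqref{split}.

\smallskip
\emph{Step 7: $U=1$ in \eqref{split}.} Otherwise there is a subgroup $\alpha_p\subset U\times F_1$ on which both projections are injective. By Corollary \ref{cons}(3), after a field extension it is the Frobenius kernel of a smooth one-dimensional unipotent subgroup $N$. This $N$ embeds in both $U$ and $F_1$. Now $F_1$ is the formalization of a linear group. The Zariski closure of $N$ in that group is commutative and has no non-trivial characters, so it maps onto $\ga$. Hence $N$ maps onto $\gaf$. Thus $\gaf$ is a subquotient of both $U$ and $F_1$, contrary to Corollary \ref{cons}(2).
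\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ again be any perfect field. If (2) holds, then Lemma \ref{forms} and Theorems \ref{comm} and \ref{noncomm} give the last assertion of the theorem. Taking $M=k$ gives (1).

Conversely, assume (1). By Remark \ref{perm} and Proposition \ref{class}, the group $F_{\bar k}$ is in the list. The torus $T$ of Lemma \ref{forms} is a retract of $F$, so it has property (I). By Proposition \ref{wild} it is tame. Since $\Lambda(T)=\Lambda(F)$, the group $F$ is tame as well.
\end{proof}

\end{document}
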